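\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Character values at elements of mixed order]{Character values of solvable groups at elements of mixed order and compatible signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite solvable group and let $x\in G$ have odd order, not necessarily a prime power. We construct a subgroup whose irreducible characters take the same non-zero values at $x$ as those of $G$, up to sign and with the same multiplicities. We also give a necessary and sufficient condition for a subgroup to control character values in this way in all extensions of $G$. This solves the mixed-order subnormalizer problem for such elements, in particular for all elements of groups of odd order, and yields correspondences for Hall subgroups and for Carter subgroups.
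\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $\Irr(G)$ be the set of its irreducible complex characters. Alperin~\cite{Alp} asked for rules that determine the values of these characters from local subgroups. For a subset $X$ of $G$, let $\Irr^X(G)$ be the set of those $\chi\in\Irr(G)$ which do not vanish identically on $X$, and write $\Irr^x(G)$ if $X=\{x\}$. Following Casolo~\cite{Cas} and Moret\'o~\cite{Mor}, put
\[
\Sub_G(x)=\bigl\langle\, g\in G \mid \langle x\rangle \text{ is subnormal in } \langle x,g\rangle \,\bigr\rangle .
\]
For a $p$-element $x$, the \emph{subnormalizer conjecture} of Moret\'o and Rizo predicts a bijection $f\colon\Irr^x(G)\to\Irr^x(\Sub_G(x))$ preserving the $p$-part of $\chi(1)$ and the field $\QQ(\chi(x))$, see~\cite[Conjecture B]{Mor}. Its \emph{strong} form requires $f(\chi)(x)=\pm\chi(x)$.

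For $p$-solvable groups with $p$ odd, the strong form was proved by Moret\'o, Navarro and Rizo~\cite{MNR} when $x$ lies in a unique Sylow $p$-subgroup. Souza~\cite{Sou} proved it when the generating set displayed above is already a subgroup, and when $G$ has $p$-length one. These results concern elements of prime power order. Elements of mixed order, and a version for Hall subgroups, are taken up in~\cite[\S7]{Mor}. For an arbitrary element two problems arise:
\begin{itemize}
\item to find the subgroup which should control the values at $x$;
\item to construct the bijection.
\end{itemize}
We know of no earlier solution, even for groups of odd order. The subgroup cannot be $\Sub_G(x)$: there is a group of odd order with only $55$ irreducible characters for which $|\Irr^x(\Sub_G(x))|=75$ (Example~\ref{X:casolo}). Nor is it enough to treat the prime parts of $x$ one at a time (Example~\ref{X:mixed}).

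We solve both problems for elements of odd order in solvable groups. Recall from~\cite{Dix} that elements $x,y$ of a group $T$ \emph{generate $T$ invariably} if $T=\langle x,y^t\rangle$ for all $t\in T$. We define
\[
\Inv_G(x)=\bigl\langle\, g\in G \mid x \text{ and } x^g \text{ generate } \langle x,x^g\rangle \text{ invariably} \,\bigr\rangle .
\]
This group contains $\Sub_G(x)$, and the two agree if $x$ has prime power order. Here is our first theorem.

\begin{thm}\label{T:main}
Let $G$ be solvable, let $x\in G$ have odd order, and let $\Inv_G(x)\le H\le G$. There is a bijection $f\colon\Irr^x(G)\to\Irr^x(H)$ such that, for all $\chi\in\Irr^x(G)$,
\begin{itemize}
\item[(i)] $f(\chi)(x)=\pm\chi(x)$;
\item[(ii)] $\chi(1)/f(\chi)(1)$ is an integer dividing $|G:H|$.
\end{itemize}
\end{thm}

The proof handles many elements at once, and in that form the result has a converse. By a \emph{triple} $(G,H,X)$ we mean a finite group $G$, a subgroup $H$, and a union $X$ of conjugacy classes of $H$. We say that $H$ \emph{controls} $X$ in $G$ if there are a bijection $f\colon\Irr^X(G)\to\Irr^X(H)$ and signs $\epsilon_\chi$ with
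\begin{equation}\label{E:control}
\chi(x)=\epsilon_\chi\, f(\chi)(x)\qquad\text{for all } \chi\in\Irr^X(G),\ x\in X.
\end{equation}
We call the triple \emph{linked} if
\begin{equation}\label{E:linked}
g\in H\,\langle x,y^g\rangle\qquad\text{for all } x,y\in X,\ g\in G.
\end{equation}
Our second theorem compares the two notions.

\begin{thm}\label{T:main2}
Let $(G,H,X)$ be a triple in which $G$ is solvable and the elements of $X$ have odd order. The following are equivalent.
\begin{itemize}
\item[(i)] The triple is linked.
\item[(ii)] For every surjection of finite groups $\hat G\to G$, the pre-image of $H$ controls the pre-image of $X$ in $\hat G$.
\end{itemize}
If they hold, the bijections can be chosen so that $\chi(1)/f(\chi)(1)$ is an integer dividing $|G:H|$.
\end{thm}

For $x\in H$, the triple $(G,H,x^H)$ is linked exactly when $H\ge\Inv_G(x)$. Thus $\Inv_G(x)$ is the smallest subgroup which controls the class of $x$ in the sense of (ii). Two classical families of subgroups give further linked triples.

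\begin{cor}\label{C:hall}
Let $G$ be solvable and let $\pi$ be a set of odd primes. Let $(G,H,Y)$ be a triple in which $Y$ consists of $\pi$-elements and $H$ contains the normalizer of every Hall $\pi$-subgroup of $G$ that meets $Y$. Then $H$ controls the set of elements of odd order whose $\pi$-part lies in $Y$, by a bijection preserving the $\pi$-parts of the degrees.
\end{cor}

If the Hall $\pi$-subgroups are nilpotent, one may take $H=\Sub_G(x)$ and $Y=x^H$ for any $\pi$-element $x$. For $\pi=\{p\}$ this includes the strong subnormalizer conjecture for solvable groups and odd $p$.

\begin{cor}\label{C:carter}
A Carter subgroup $C$ of a solvable group $G$ controls the set $X$ of its elements of odd order which lie in no other Carter subgroup. In particular, if $C$ is abelian and $x\in X$, then exactly $|C|$ irreducible characters of $G$ are non-zero at $x$, and their values at $x$ are roots of unity.
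\end{cor}

These corollaries are counterparts, for character values, of Wolf's $\pi$-version of the McKay conjecture~\cite{Wol} and of the characters that Isaacs attaches to a Carter subgroup~\cite{Isa22}. For McKay bijections, divisibility of degrees was obtained by Turull~\cite{Tur} and Rizo~\cite{Riz}.

Let us outline the construction of $f$. Condition~\eqref{E:linked} passes to stabilizers of characters of normal subgroups, and it makes Clifford induction in $G$ and in $H$ run over the same cosets. One is thereby reduced to a chief section over which a character extends or is fully ramified, the situation studied by Isaacs~\cite{Isa73} and Dade~\cite{Dad}. In the fully ramified case $\chi(x)$ and $f(\chi)(x)$ differ by the value of a Weil character. Since induction adds values at elements which are not conjugate in the stabilizer, this value must be the \emph{same} sign for all of them. Proposition~\ref{P:sign} provides a Weil character with that property.

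Neither hypothesis of Theorem~\ref{T:main2} can be dropped: see Example~\ref{X:even} for the parity and~\cite[Theorem 3.2]{Mor} for solvability. Unlike~\cite{MNR,Sou}, we do not treat general $p$-solvable groups.

\subsection*{Structure of the paper}
Section~\ref{S:prelim} contains elementary facts on affine actions and linked triples. The bijections are constructed in Section~\ref{S:construction}, where Theorem~\ref{T:main2} is deduced from Proposition~\ref{P:sign}. Section~\ref{S:local} derives Theorem~\ref{T:main} and the corollaries, and gives the examples. Proposition~\ref{P:sign} is proved in Section~\ref{S:signs}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
We write $x^g=g^{-1}xg$, and $Y^H$ for the set of $H$-conjugates of the elements of $Y$. Let $N$ be a normal subgroup of $G$ and $\theta\in\Irr(N)$. We put $\theta^g(n)=\theta(gng^{-1})$ and denote by $G_\theta$ the stabilizer of $\theta$. The sets $\Irr(G|\theta)$ and $\Irr^X(G|\theta)$ consist of the members of $\Irr(G)$ and $\Irr^X(G)$ lying over $\theta$. An element $x\in G$ permutes the $N$-isotypic components of any $G$-module. Hence, for $\chi\in\Irr(G)$,
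\begin{equation}\label{E:fix}
\chi(x)\ne0\ \Longrightarrow\ x\text{ fixes an irreducible constituent of }\chi_N .
\end{equation}

The letter $q$ denotes a prime. For a finite $\FF_q$-vector space $V$ we put $V^*=\Hom(V,\CC^\times)$. An automorphism $x$ of $V$ is \emph{fixed-point-free} if $x-1$ is invertible. This property passes to $V^*$ and to $x$-stable subquotients. An affine transformation has exactly one fixed point if and only if its linear part is fixed-point-free.

\subsection{Affine actions}

\begin{lem}\label{L:affine}
Let a finite solvable group $\Gamma$ act by affine transformations on a finite affine space $A$ over $\FF_q$, with translation space $V$.
\begin{itemize}
\item[(i)] If $\Gamma$ is faithful and irreducible on $V$, then it fixes a point of $A$.
\item[(ii)] If $a\in A$ is the only fixed point of some $x\in\Gamma$, then the length of the $\Gamma$-orbit of $a$ divides $|V|$.
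\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume $\Gamma\neq1$. A minimal normal subgroup $M$ is an $r$-group for some prime $r$. The submodule $C_V(M)$ is proper, hence zero, and so $r\ne q$. The barycentre of an $M$-orbit is then the unique point of $A$ fixed by $M$, and $\Gamma$ fixes it.

(ii) It suffices to show that the length is a power of $q$. We use induction on $\dim V$, and we may assume $V\neq 0$. Let $U$ be a maximal submodule of $V$ and let $\bar\Gamma$ be the group induced on $A/U$. If $\bar\Gamma$ contains a non-zero translation, then it contains all translations and is transitive. Otherwise it is faithful on $V/U$, so it fixes a point by (i). That point is $a+U$, the only one fixed by $x$. In both cases the stabilizer of $a+U$ in $\Gamma$ has $q$-power index. It contains $x$, and we apply the induction hypothesis to its action on $a+U$.
\end{proof}

\subsection{Linked triples}

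\begin{lem}\label{L:linked}
Let $(G,H,X)$ be linked.
\begin{itemize}
\item[(i)] An element of $X$ fixes no right coset of $H$ other than $H$. In particular, its centralizer lies in $H$.
\item[(ii)] For every $T\le G$, the triple $(T,H\cap T,X\cap T)$ is linked.
\item[(iii)] The pre-image of $(G,H,X)$ under a surjection $\hat G\to G$ is linked.
\end{itemize}
\end{lem}

\begin{proof}
If $x\in X$ fixes $Hg$, then $x^{g^{-1}}\in H$, so $g^{-1}\in H\langle x,x^{g^{-1}}\rangle=H$. This is (i). For (ii), let $x,y\in X\cap T$ and $g\in T$. If $g=ht$ with $h\in H$ and $t\in\langle x,y^g\rangle$, then $t\in T$, and so $h\in H\cap T$. Assertion (iii) holds because the pre-image of $H$ contains the kernel.
\end{proof}

\begin{lem}\label{L:conjugates}
Let $Y\subseteq M\le G$, and suppose that $g\in M\langle x,y^g\rangle$ for all $x,y\in Y$ and $g\in G$. Then $(G,M,Y^M)$ is linked.
\end{lem}

\begin{proof}
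Let $x,y\in Y$, $a,b\in M$ and $g\in G$. Write $bga^{-1}=mt$ with $m\in M$ and $t\in\langle x,y^{bga^{-1}}\rangle$. Then $g=(b^{-1}ma)\,t^a$ and $t^a\in\langle x^a,(y^b)^g\rangle$.
\end{proof}

\subsection{Twisted group algebras}
A \emph{twisted group algebra} of a finite $\FF_q$-space $V$ is a $V$-graded $\CC$-algebra $S=\bigoplus_{v\in V}S_v$ in which each $S_v$ is a line spanned by a unit $s_v$. The relation $s_us_v=\beta(u,v)s_vs_u$ defines an alternating bicharacter $\beta$ of $V$, which determines $S$ up to graded isomorphism. The algebra $S$ is semisimple, and its centre is the sum of the $S_v$ with $v$ in the radical of $\beta$. So if $\beta$ is non-degenerate, then $S=\End(W)$ with $(\dim W)^2=|V|$. In that case $\tr$ denotes the trace on $W$. It vanishes on $S_v$ for $v\neq0$.

\section{Construction of the bijection}\label{S:construction}

We shall prove the following statement by induction.

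\begin{thm}\label{T:induction}
Let $(G,H,X)$ be linked and let $L$ be the core of $H$ in $G$. Suppose that $G/L$ is solvable and that the elements of $X$ have odd order modulo $L$. Then there is a bijection $f\colon\Irr^X(G)\to\Irr^X(H)$ such that:
\begin{itemize}
\item[(a)] equation~\eqref{E:control} holds for suitable signs $\epsilon_\chi$;
\item[(b)] $\chi_L$ and $f(\chi)_L$ have a common irreducible constituent;
\item[(c)] $\chi(1)/f(\chi)(1)$ is an integer dividing $|G:H|$.
\end{itemize}
\end{thm}

The signs come from the next result, whose proof is deferred to Section~\ref{S:signs}.

\begin{prop}\label{P:sign}
Let $S$ be a twisted group algebra of $V\ne0$ with $\beta$ non-degenerate. Let a finite solvable group $\Gamma$ act faithfully and irreducibly on $V$, and by algebra automorphisms on $S$, in such a way that $h(S_v)=S_{hv}$. Then there are a homomorphism $\sigma\colon\Gamma\to S^\times$ and a sign $\epsilon$ such that:
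\begin{itemize}
\item[(i)] $h(s)=\sigma(h)s\sigma(h)^{-1}$ for all $h\in\Gamma$ and $s\in S$;
\item[(ii)] $\tr\sigma(x)=\epsilon$ for every $x\in\Gamma$ of odd order which is fixed-point-free on $V$.
\end{itemize}
\end{prop}

The next three subsections prove Theorem~\ref{T:induction} by induction on $|G|+|G:H|$. We may assume that $X\ne\emptyset$ and $H\ne G$. Every smaller triple that we use has a core containing $L$, so it inherits the hypotheses on solvability and parity. Moreover, property (b) for that core implies property (b) for $L$.

\subsection{Reduction to a maximal subgroup}
Suppose that $H<M<G$. By Lemmas~\ref{L:conjugates} and~\ref{L:linked}(ii), the triples $(G,M,X^M)$ and $(M,H,X)$ are linked. Induction gives bijections
\[
\Irr^X(G)\xrightarrow{\ f_1\ }\Irr^X(M)\xrightarrow{\ f_2\ }\Irr^X(H),
\]
and $f_2f_1$ satisfies (a) and (c). The constituents of $f_1(\chi)_L$ are conjugate under $M$ and one of them lies under $\chi$, so all of them do. This gives (b).

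From now on $H$ is maximal. Then $G/L$ is a solvable primitive permutation group on the cosets of $H$. Its socle $V=K/L$ is a regular elementary abelian $q$-group, and
\[
G=KH,\qquad K\cap H=L.
\]
The cosets form an affine space under $V$, on which $G$ acts by affine transformations. The group $\Gamma=H/L$ is faithful and irreducible on $V$. By Lemma~\ref{L:linked}(i), every element of $X$ is fixed-point-free on $V$.

\subsection{Reduction to an invariant character}
Let $\mathcal O$ be a $G$-orbit in $\Irr(L)$. It suffices to construct, for each $\mathcal O$, a bijection satisfying (a) and (c) between the members of $\Irr^X(G)$ and of $\Irr^X(H)$ lying over elements of $\mathcal O$. Property (b) is then automatic.

If no element of $X$ fixes a point of $\mathcal O$, both sets are empty by~\eqref{E:fix}. Otherwise, choose $\theta\in\mathcal O$ fixed by some $x_0\in X$, and put $T=G_\theta$. Since the triple is linked,
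\begin{equation}\label{E:HT}
y\in X,\ g\in G,\ y^g\in T\quad\Longrightarrow\quad g\in H\langle x_0,y^g\rangle\subseteq HT .
\end{equation}
Now $y$ fixes $\theta^{g^{-1}}$ exactly when $y^g\in T$. So every point of $\mathcal O$ fixed by an element of $X$ is $H$-conjugate to $\theta$. By~\eqref{E:fix}, the sets to be compared are therefore $\Irr^X(G|\theta)$ and $\Irr^X(H|\theta)$.

Assume that $T<G$. By the Clifford correspondence, induction gives bijections $\Irr(T|\theta)\to\Irr(G|\theta)$ and $\Irr(H\cap T|\theta)\to\Irr(H|\theta)$. Let $R$ be a set of representatives for $H/(H\cap T)$. It also represents $HT/T$. For $\psi\in\Irr(T|\theta)$, $\eta\in\Irr(H\cap T|\theta)$ and $y\in X$, we obtain from~\eqref{E:HT} that
\begin{equation}\label{E:sums}
\psi^G(y)=\sum_{h\in R,\ y^h\in T}\psi(y^h),\qquad
\eta^H(y)=\sum_{h\in R,\ y^h\in T}\eta(y^h).
\end{equation}
All the arguments $y^h$ lie in $X\cap T$. In particular, if $\psi$ or $\eta$ vanishes on $X\cap T$, then the induced character vanishes on $X$.

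We apply the induction hypothesis to $(T,H\cap T,X\cap T)$. As $\theta$ is $T$-invariant, property (b) shows that we get a bijection
\[
f_T\colon\Irr^{X\cap T}(T|\theta)\longrightarrow\Irr^{X\cap T}(H\cap T|\theta).
\]
By~\eqref{E:sums} we have $\psi^G=\epsilon_\psi f_T(\psi)^H$ on $X$. After discarding the pairs which vanish on $X$, the rule $\psi^G\mapsto f_T(\psi)^H$ is a bijection $\Irr^X(G|\theta)\to\Irr^X(H|\theta)$ satisfying (a). For the degrees, we have
\[
\frac{\psi^G(1)}{f_T(\psi)^H(1)}=\frac{|G:H|}{|T:H\cap T|}\cdot\frac{\psi(1)}{f_T(\psi)(1)}.
\]
The first factor is an integer, by Lemma~\ref{L:affine}(ii) applied to $T/L$ and $x_0L$. The second is an integer dividing $|T:H\cap T|$. This proves (c).

\subsection{The invariant case}
It remains to treat a $G$-invariant $\theta$. Let $e\in\CC L$ be its central idempotent, which is central in $\CC G$. Let $S$ be the centralizer of $\CC Le$ in $\CC Ke$. Since $\CC Le$ is a full matrix algebra, we have $\CC Ke=\CC Le\otimes S$.

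For $v=kL\in V$, conjugation by $k$ is an inner automorphism of $\CC Le$. Hence $S_v=S\cap\CC Lek$ is a line spanned by a unit, and $S$ is a twisted group algebra of $V$. Conjugation by $H$ gives an action of $\Gamma$ on $S$ with $h(S_v)=S_{hv}$. The bicharacter $\beta$ is $\Gamma$-invariant, so it is trivial or non-degenerate.

\subsubsection{Case $\beta$ is trivial}
Then $S$ is commutative and $\theta$ extends to $K$. The set $\Irr(K|\theta)$ consists of the extensions, and it is an affine space under $V^*$. By Lemma~\ref{L:affine}(i), $\Gamma$ fixes an extension $\varphi$, which is then $G$-invariant. Each $x\in X$ is fixed-point-free on $V^*$, so it fixes no other extension. By~\eqref{E:fix},
\[
\Irr^X(G|\theta)=\Irr^X(G|\varphi).
\]

Let $e'\in\CC K$ be the central idempotent of $\varphi$. Multiplication by $e'$ is an algebra homomorphism $\CC He\to\CC Ge'$. It is surjective, because $\varphi_L$ is irreducible and $G=KH$. Both algebras have dimension $|\Gamma|\theta(1)^2$, so it is an isomorphism. Hence restriction is a bijection $\Irr(G|\varphi)\to\Irr(H|\theta)$. It preserves the degrees and the values on $X$, and so it gives the required bijection.

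\subsubsection{Case $\beta$ is non-degenerate}
We use the standard tensor factorization, in the form given by Ladisch~\cite{Lad}. Take $\sigma$ and $\epsilon$ from Proposition~\ref{P:sign}, view $\sigma$ as a homomorphism on $H$, and put
\[
\kappa(h)=\sigma(h)^{-1}h\in\CC Ge\qquad(h\in H).
\]
Then $\kappa(h)$ centralizes $S$, and therefore
\[
\kappa(h)\kappa(h')=\sigma(h')^{-1}\kappa(h)h'=\kappa(hh').
\]
Also $\kappa(l)=le$ for $l\in L$. We obtain an algebra homomorphism
\[
S\otimes\CC He\longrightarrow\CC Ge,\qquad s\otimes he\longmapsto s\,\kappa(h).
\]
Its image contains $S$, $\CC Le$ and every $he=\sigma(h)\kappa(h)$, so it is surjective. Both sides have dimension $|G:L|\theta(1)^2$, so it is an isomorphism.

Writing $S=\End(W)$, we see that $U\mapsto W\otimes U$ gives a bijection from the simple $\CC He$-modules to the simple $\CC Ge$-modules. Its inverse is a bijection $f\colon\Irr(G|\theta)\to\Irr(H|\theta)$ with
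\[
\chi(h)=\tr\sigma(h)\cdot f(\chi)(h)\qquad(h\in H).
\]
For $h\in X$ the first factor is $\epsilon$. For $h=1$ it is $|V|^{1/2}$, which divides $|G:H|$. So $f$ restricts to a bijection $\Irr^X(G|\theta)\to\Irr^X(H|\theta)$ satisfying (a) and (c). This completes the proof of Theorem~\ref{T:induction}. \qed

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{T:main2}]
Assume (i). By Lemma~\ref{L:linked}(iii), Theorem~\ref{T:induction} applies to the pre-image of $(G,H,X)$ in $\hat G$. This gives (ii) and the statement on degrees.

Assume (ii). Let $x,y\in X$ and $g\in G$, and put $T=\langle x,y^g\rangle$. Let $A$ be the permutation module over $\FF_3$ on the cosets of $T$, and let $\hat G=A\rtimes G$. A non-trivial character of the coordinate indexed by $T$ gives $\lambda\in\Irr(A)$ with stabilizer $T$ in $G$. Let $\mathcal O$ be its $G$-orbit. The linear character $at\mapsto\lambda(a)$ of $AT$ induces to some $\chi\in\Irr(\hat G)$, and
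\[
\chi(az)=\sum_{\mu\in\mathcal O,\ \mu^z=\mu}\mu(a)\qquad(a\in A,\ z\in G).
\]
As $x$ fixes $\lambda$, we have $\chi(x)\ne0$. By (ii), there are $\xi\in\Irr(AH)$ and a sign $\epsilon$ such that $\chi(az)=\epsilon\,\xi(az)$ for all $a\in A$ and $z\in X$.

The constituents of $\xi_A$ form a single $H$-orbit $\mathcal O'$, and each function $a\mapsto\xi(az)$ is a linear combination of them. By linear independence of characters, $\mathcal O'$ contains every $\mu\in\mathcal O$ which is fixed by an element of $X$. In particular it contains $\lambda$ and $\lambda^{g^{-1}}$, which are fixed by $x$ and $y$ respectively. Hence $g^{-1}h\in T$ for some $h\in H$, that is, $g\in HT$.
\end{proof}

\section{The local subgroups}\label{S:local}

\subsection{Invariable generation}

\begin{prop}\label{P:inv}
Let $x\in H\le G$. The triple $(G,H,x^H)$ is linked if and only if $\Inv_G(x)\le H$.
\end{prop}

\begin{proof}
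Suppose that $\Inv_G(x)\le H$, and let $g\in G$. Choose $t\in\langle x,x^g\rangle$ such that $T=\langle x,x^{gt}\rangle$ has minimal order. For $t'\in T$, the group $\langle x,x^{gtt'}\rangle$ lies in $T$, so it equals $T$ by minimality. Thus $x$ and $x^{gt}$ generate $T$ invariably, and $gt\in H$. Hence $g\in H\langle x,x^g\rangle$, and Lemma~\ref{L:conjugates} applies.

Conversely, suppose that the triple is linked and that $x,x^g$ generate $T=\langle x,x^g\rangle$ invariably. Write $g=ht$ with $h\in H$ and $t\in T$. Then $T=\langle x,x^{gt^{-1}}\rangle=\langle x,x^h\rangle\le H$, so $g\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have $x\in\Inv_G(x)\le H$. By Proposition~\ref{P:inv}, Theorem~\ref{T:main2} applies with $X=x^H$ and $\hat G=G$. By~\eqref{E:control}, the resulting bijection maps $\Irr^x(G)$ onto $\Irr^x(H)$.
\end{proof}

\subsection{Hall subgroups}

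\begin{lem}\label{L:hall}
Let $(G,H,Y)$ be as in Corollary~\ref{C:hall}, where now $\pi$ may contain $2$. Let $X$ be the set of all elements of $G$ whose $\pi$-part lies in $Y$. Then $X\subseteq H$, and $(G,H,X)$ is linked.
\end{lem}

\begin{proof}
Let $x,y\in Y$ and $g\in G$. By Hall's theorem, there is $t\in\langle x,y^g\rangle$ such that $x$ and $y^{gt}$ generate a $\pi$-group. Let $Q$ be a Hall $\pi$-subgroup of $G$ containing it. Both $Q$ and $Q^{(gt)^{-1}}$ meet $Y$, so they lie in $H$ and are conjugate there. Since $N_G(Q)\le H$, we get $gt\in H$. Thus $(G,H,Y)$ is linked.

An element of $X$ centralizes its $\pi$-part, so it lies in $H$ by Lemma~\ref{L:linked}(i). Its $\pi$-part is one of its powers, so~\eqref{E:linked} for $Y$ implies~\eqref{E:linked} for $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:hall}]
Apply Theorem~\ref{T:main2} to the elements of odd order in the set $X$ of Lemma~\ref{L:hall}. If $Y\neq\emptyset$, then $|G:H|$ is a $\pi'$-number, so the $\pi$-parts of the degrees are preserved.
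\end{proof}

\begin{prop}\label{P:compare}
We have $\Sub_G(x)\le\Inv_G(x)$ for every $x\in G$. If $G$ is solvable with nilpotent Hall $\pi$-subgroups and $x$ is a $\pi$-element, then both groups equal
\[
H=\bigl\langle N_G(Q)\mid Q\text{ a Hall $\pi$-subgroup containing }x\bigr\rangle .
\]
For $\pi=\{p\}$, solvability is not needed.
\end{prop}

\begin{proof}
If $\langle x\rangle$ is subnormal in $\langle x,g\rangle$, then $x$ and $x^g$ lie in the Fitting subgroup of $\langle x,g\rangle$. So $\langle x,x^g\rangle$ is nilpotent. Its maximal subgroups are normal, and hence $x$ and $x^g$ generate it invariably. This proves the inclusion.

In the second assertion, $\Inv_G(x)\le H$ by Lemma~\ref{L:hall} and Proposition~\ref{P:inv}. Also $H\le\Sub_G(x)$, because $\langle x\rangle$ is subnormal in $N_G(Q)$ whenever $x\in Q$. For $\pi=\{p\}$, Sylow's theorem replaces Hall's in the proof of Lemma~\ref{L:hall}.
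\end{proof}

\subsection{Carter subgroups}
A Carter subgroup is a self-normalizing nilpotent subgroup. In a finite solvable group, the Carter subgroups form a single conjugacy class~\cite{Car}.

\begin{proof}[Proof of Corollary~\ref{C:carter}]
Let $x,y\in X$ and $g\in G$, and put $T=\langle x,y^g\rangle$. If $t\in T$ normalizes $T\cap C$, then $x\in C^t$, so $C^t=C$ and $t\in C$. Thus $T\cap C$ is a Carter subgroup of $T$. The same argument, with $y^g$ in place of $x$, applies to $T\cap C^g$. Hence $(T\cap C)^t=T\cap C^g$ for some $t\in T$. Then $y^g\in C^t$, so $C^t=C^g$ and $g\in Ct$. Therefore $(G,C,X)$ is linked, and Theorem~\ref{T:main2} applies. If $C$ is abelian, then $\Irr^x(C)$ consists of all $|C|$ linear characters, which gives the last assertion.
\end{proof}

\subsection{Examples}

\begin{exmp}\label{X:casolo}
Let $F$ be the non-abelian group of order $21$, with $a\in F$ of order $7$ and $b\in F$ of order $3$. Put $G=F\wr C_3$ and $x=(a,a,b)\in F^3$.

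Suppose that $\langle x\rangle$ is subnormal in $\langle x,g\rangle$, so that $\langle x,x^g\rangle$ is nilpotent. Then $g\in F^3$, since otherwise this group would project onto $F$ in one of the first two coordinates. Likewise, the third coordinate of $g$ lies in $\langle b\rangle$. On the other hand, $x$ lies in an abelian normal subgroup of $F\times F\times\langle b\rangle$. Thus $\Sub_G(x)=F\times F\times\langle b\rangle$.

None of the five irreducible characters of $F$ vanishes at $a$. Hence
\[
|\Irr^x(\Sub_G(x))|=5\cdot5\cdot3=75,\qquad |\Irr(G)|=3\cdot5+\frac{5^3-5}{3}=55 .
\]
\end{exmp}

\begin{exmp}\label{X:mixed}
Let $V=\FF_{16}^2$, $\Gamma=\FF_{16}^\times\wr C_2$ and $G=V\rtimes\Gamma$. Let $x=(u,v)$ lie in the base group $B$ of $\Gamma$, with $u$ of order $3$ and $v$ of order $5$. Since $x$ is fixed-point-free on $V$, the only Hall $\{3,5\}$-subgroup containing it is $B$. By Proposition~\ref{P:compare}, $\Inv_G(x)=\Gamma$, a maximal subgroup of index $256$. However, the subnormalizer of each prime part of $x$ contains $\Gamma$ and a non-zero vector, so it is all of $G$.
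\end{exmp}

\begin{exmp}\label{X:even}
Let $E$ be extraspecial of order $27$ and exponent $3$, and let $G=E\rtimes Q_8$ with $Q_8\le\Sp_2(3)$. Put $H=Z(E)\times Q_8$ and $X=Q_8\setminus\{1\}$. Each element of $X$ lies in a unique Sylow $2$-subgroup, so the triple is linked by Lemma~\ref{L:hall}. By~\eqref{E:weil} below, $G$ has an irreducible character $\chi$ of degree $3$ with value $-1$ at the involution of $Q_8$ and value $1$ at its elements of order $4$. No irreducible character of $H$ agrees with $\chi$ or with $-\chi$ on $X$. So $H$ does not control $X$.
\end{exmp}

\section{Compatibility of signs}\label{S:signs}

We now prove Proposition~\ref{P:sign}, and we keep its notation. The group $\Gamma$ preserves $\beta$, and it is faithful and irreducible on $V^*$. By Lemma~\ref{L:affine}(i), it has a fixed point in every affine action whose translation module is $V^*$.

\subsection{Case $q$ is odd}
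Write $\beta(u,v)=\psi(\langle u,v\rangle)$, where $\psi$ is a non-trivial character of $\FF_q$ and $\langle\ ,\ \rangle$ is a symplectic form. Put $\dim V=2n$. The bases $(t_v)_{v\in V}$ of $S$ with $t_v\in S_v$ and
\[
t_ut_v=\psi\bigl(\tfrac12\langle u,v\rangle\bigr)\,t_{u+v}
\]
form an affine space under $V^*$. We choose one which is fixed by $\Gamma$, so that $h(t_v)=t_{hv}$.

The Weil representation is a homomorphism $\sigma\colon\Sp(V)\to S^\times$ such that $\sigma(g)t_v\sigma(g)^{-1}=t_{gv}$ for all $g$ and $v$, and
\begin{equation}\label{E:weil}
\tr\sigma(g)=\left(\frac{(-1)^n\det(g-1)}{q}\right)\qquad\text{if $g$ is fixed-point-free}.
\end{equation}
The right-hand side is a Legendre symbol; see~\cite{GH,Tho} for this formula, and also~\cite{How}. The restriction of $\sigma$ to $\Gamma$ satisfies Proposition~\ref{P:sign}(i).

By Hall's theorem, every element of odd order in $\Gamma$ is conjugate into a fixed Hall $2'$-subgroup. Thus Proposition~\ref{P:sign}(ii) follows from~\eqref{E:weil} and the next lemma. Its proof uses skew elements of the group algebra, as in Nebe's computation of orthogonal discriminants~\cite{Neb}.

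\begin{lem}\label{L:square}
Let $Q\le\Sp(V)$ have odd order, and let $x_1,x_2\in Q$ be fixed-point-free. Then $\det(x_2-1)/\det(x_1-1)$ is a square in $\FF_q^\times$.
\end{lem}

\begin{proof}
Let $B$ be the $\FF_q$-span of $Q$ in $\End(V)$, and let $J$ be its radical. The adjoint involution $*$ of the symplectic form inverts the elements of $Q$, so it acts on $B$ and on $B/J$. Choose $y_i\in\langle x_i\rangle$ with $y_i^2=x_i$, and put $b_i=y_i-y_i^{-1}$. Then $b_i^*=-b_i$ and $x_i-1=y_ib_i$. So $b_i$ is a skew unit of $B$, and $\det b_i=\det(x_i-1)$.

We claim that $b_2\equiv c^*b_1c\pmod J$ for some $c\in B$. It suffices to check this on each orbit of $*$ on the simple factors of $B/J$.

If $*$ interchanges two factors, a skew element of their product is determined by its first component. Taking $c=(c_1,1)$ multiplies that component on the right by an arbitrary unit $c_1$, which proves the claim there.

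Now consider a $*$-stable factor $\End_E(U)$, where $E$ is a finite field and $U$ is an absolutely irreducible $EQ$-module. As an $\FF_qQ$-module, $U$ is a composition factor of $V$. It is non-trivial, since $x_1$ is fixed-point-free. If $*$ were trivial on $E$, it would be adjoint to a $Q$-invariant non-degenerate $E$-bilinear form, and $U$ would be self-dual. This is impossible: a group of odd order has no non-trivial real class, and so, by Brauer's permutation lemma, no non-trivial real irreducible Brauer character.

Hence $*$ is adjoint to a hermitian form on $U$. Multiplication by a non-zero $\delta\in E$ with $\delta^*=-\delta$ turns skew units into hermitian units. All of these are congruent, because non-degenerate hermitian forms of a given dimension over a finite field are isometric. The claim follows.

The determinant of an element of $B$ depends only on its class modulo $J$, and $\det c^*=\det c$. Therefore $\det b_2=(\det c)^2\det b_1$.
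\end{proof}

\subsection{Case $q=2$}
Here $\beta$ takes values in $\{\pm1\}$. The functions $a\colon V\to\{\pm1\}$ with
\[
a(u+v)=a(u)a(v)\beta(u,v)
\]
correspond to the quadratic forms with polar form $\beta$, and they form an affine space under $V^*$. We fix a $\Gamma$-invariant one.

Choose $t_v\in S_v$ with $t_v^2=a(v)$ and $t_0=1$. The condition on the square determines $t_v$ up to sign. Comparing squares, we find
\[
t_ut_v=\pm t_{u+v},\qquad h(t_v)=\pm t_{hv}\quad(h\in\Gamma).
\]
The linear map $\tau$ with $\tau(t_v)=t_v^{-1}=a(v)t_v$ is an anti-automorphism of $S=\End(W)$ with $\tau^2=1$. It is therefore adjoint to a non-degenerate bilinear form on $W$, which is symmetric or alternating. We put $\epsilon=1$ or $\epsilon=-1$ accordingly.

Let $h$ be any automorphism of $S$ of the form $t_v\mapsto\pm t_{hv}$, where $h$ also denotes the underlying automorphism of $V$. A \emph{normalized lift} of $h$ is an element $u\in S^\times$ such that $h(s)=usu^{-1}$ for all $s\in S$, and $\tau(u)u=1$. Products of normalized lifts are normalized lifts.

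\begin{lem}\label{L:lifts}
The automorphism $h$ has exactly two normalized lifts $\pm u$, and they lie in the $\QQ(\sqrt2)$-span of the $t_v$. If $h$ has odd order, exactly one of them has odd order. If moreover $h$ is fixed-point-free on $V$, that lift has trace $\epsilon$.
\end{lem}

\begin{proof}
By the Skolem--Noether theorem, the solutions of the equations $ut_v=h(t_v)u$, for $v\in V$, form a line spanned by a unit. For $u=\sum_w u_wt_w$, these equations have the form $u_w=\pm u_{w+v+hv}$. Each of them involves only one coset of $(h-1)V$. So a non-zero solution is supported on a single coset, and it can be scaled to have all its coefficients there equal to $\pm1$.

Since $\tau$ commutes with $h$, the element $\tau(u)u$ is central. It thus equals its coefficient at $t_0$, which is $\sum_w u_w^2=|(h-1)V|$, a power of $2$. Dividing $u$ by a square root of this number proves the first assertion. The second follows, because a central extension by $\{\pm1\}$ of a cyclic group of odd order splits uniquely.

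For the third, let $u$ be the normalized lift of odd order, and choose $z\in\langle u\rangle$ with $z^2=u$. Then $z$ is a normalized lift of a generator $h'$ of $\langle h\rangle$. Consider the linear map
\[
\Phi\colon S\to S,\qquad \Phi(s)=z\,\tau(s)\,\tau(z)=h'(\tau(s)).
\]
It sends $S_v$ to $S_{h'v}$ and fixes $t_0$. As $h'$ fixes no non-zero vector, $\Phi$ has trace $1$. On the other hand, the bilinear form identifies $S$ with $W\otimes W$, and $\Phi$ becomes
\[
w\otimes w'\longmapsto\epsilon\,zw'\otimes zw .
\]
This map has trace $\epsilon\tr(z^2)$. Hence $\tr u=\epsilon$.
\end{proof}

It remains to choose the lifts multiplicatively. The next lemma is a case of Dade's extension theorem~\cite{Dad}; we include a proof.

\begin{lem}\label{L:dade}
There is a homomorphism $\sigma'\colon\Gamma\to S^\times$ satisfying Proposition~\ref{P:sign}(i).
\end{lem}

\begin{proof}
We have $\Gamma\ne1$, because $\dim V\ge2$. Let $M$ be a minimal normal subgroup. It is an elementary abelian $r$-group with $C_V(M)=0$, and $r$ is odd. Thus $V=V_1\oplus\dots\oplus V_k$, where the $V_i=C_V(M_i)$ are the non-zero fixed spaces of the subgroups $M_i$ of index $r$ in $M$. The group $\Gamma$ permutes the $V_i$ transitively. They are mutually orthogonal, since $V_j=[V_j,M_i]$ for $j\ne i$.

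Hence $S$ is the tensor product of the matrix algebras $S^{(i)}=\bigoplus_{v\in V_i}S_v$. As an algebra with $\Gamma$-action, it is tensor induced from the action of $\Gamma_1=N_\Gamma(M_1)$ on $S^{(1)}=\End(W_1)$. It is enough to lift this last action to a representation of $\Gamma_1$ on $W_1$, for tensor induction then provides $\sigma'$. We shall apply Lemma~\ref{L:lifts} to $S^{(1)}$, whose sign we denote by $\epsilon_1$.

An element of $M_1$ acts on $S^{(1)}$ by $t_v\mapsto c(v)t_v$, where $c\in V_1^*$. Since $M$ is abelian, $c$ is fixed by $M$, and so $c=1$. Thus $M_1$ acts trivially on $S^{(1)}$.

Choose $m\in M\setminus M_1$, and let $u\in S^{(1)}$ be its normalized lift of odd order. Then $u^r=1$ and $\tr u^j=\epsilon_1$ for $0<j<r$. So, for each $r$-th root of unity $\zeta\ne1$, the $\zeta$-eigenspace $W_1(\zeta)$ of $u$ has dimension
\[
(\dim W_1-\epsilon_1)/r .
\]
This number is odd, because $\dim W_1$ is even.

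Let $\tilde\Gamma_1$ be the group of pairs $(h,w)$, where $h\in\Gamma_1$ and $w\in S^{(1)}$ is a normalized lift of $h$. It is a central extension of $\Gamma_1$ by $\{\pm1\}$. Since $\Gamma_1$ acts on $M/M_1$, and normalized lifts of odd order are unique, each $w$ conjugates $u$ to a power of $u$. Hence the pairs with $wu=uw$ form a normal subgroup $\tilde C$ with cyclic quotient.

Let $\delta_\zeta$ be the determinant of $\tilde C$ on $W_1(\zeta)$, for $\zeta\neq1$. Then $\delta_\zeta(-1)=-1$, and conjugation by $\tilde\Gamma_1$ permutes the $\delta_\zeta$. The character of $\tilde C$ on $W_1(\zeta)$ is
\[
(h,w)\longmapsto\frac1r\sum_{j=0}^{r-1}\zeta^{-j}\tr(wu^j),
\]
and the traces lie in $\QQ(\sqrt2)$ by Lemma~\ref{L:lifts}. The automorphisms of $\overline{\QQ}$ which fix all roots of unity of $2$-power order also fix $\sqrt2$, and they permute the $\zeta\ne1$ transitively. So they permute the $\delta_\zeta$ transitively, and all the $\delta_\zeta$ have the same $2$-part $\delta$.

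Consequently $\delta$ is $\tilde\Gamma_1$-invariant and $\delta(-1)=-1$. As $\tilde\Gamma_1/\tilde C$ is cyclic, $\delta$ extends to a linear character $\tilde\delta$ of $\tilde\Gamma_1$. Then $(h,w)\mapsto\tilde\delta(h,w)^{-1}w$ factors through $\Gamma_1$ and is the required representation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sign} for $q=2$]
Let $\tilde\Gamma$ be the group of pairs $(h,w)$, where $h\in\Gamma$ and $w\in S$ is a normalized lift of $h$. With $\sigma'$ as in Lemma~\ref{L:dade}, the scalar $w\sigma'(h)^{-1}$ defines a linear character of $\tilde\Gamma$ which takes the value $-1$ at $-1$. Let $\lambda$ be its $2$-part. Then $\lambda(-1)=-1$, so
\[
\sigma(h)=\lambda(h,w)^{-1}w
\]
is a well-defined homomorphism satisfying (i). The character $\lambda$ is trivial on elements of odd order. Hence, if $x\in\Gamma$ has odd order, $\sigma(x)$ is its normalized lift of odd order. Assertion (ii) now follows from Lemma~\ref{L:lifts}.
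\end{proof}

\end{document}
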